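\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{subsection}
\numberwithin{thm}{subsection}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{warning}[thm]{Warning}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bdry}{\partial}
\newcommand{\op}{\operatorname}
\newcommand{\Aff}{\op{Aff}}
\newcommand{\step}[1]{\vskip.1in\noindent{\em #1}}

\begin{document}

\title[Definition of contact homology]
{Local patterns and the definition of contact homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

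\begin{abstract}
We give a short construction of the contact homology algebra of a closed
contact manifold, and prove that it is independent of choices and functorial
under Liouville cobordisms. The Cauchy-Riemann equation is perturbed by a
local rule: a term is added wherever a piece of the curve resembles one of
finitely many {\em patterns}. Such a rule is automatically compatible with
breaking, so no Kuranishi structure, virtual fundamental chain, or polyfold
is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Contact homology is the part of the symplectic field theory (SFT) of
Eliashberg-Givental-Hofer \cite{EGH} that counts rational curves with one
positive end. Compactness \cite{BEHWZ} and orientations \cite{BM} were
understood early, but multiply covered curves cannot in general be made
regular by a choice of almost complex structure. Hutchings-Nelson \cite{HN}
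and Bao-Honda \cite{BH1} got around this for the cylindrical theory in
dimension three. The full algebra was constructed by Pardon \cite{Pa}, using
implicit atlases, and by Bao-Honda \cite{BH2}, using semi-global Kuranishi
charts. There are also the Kuranishi theory of Ishikawa \cite{Is}, the
polyfold approach of Fish-Hofer \cite{FH}, and the global charts of
Chanda-Hirschi \cite{CH}. In these approaches each compactified moduli space
is given an auxiliary structure, and much of the work lies in making these
structures agree along all the boundary strata.

The purpose of this paper is to give a proof in which that step does not
arise. Let $(M,\xi)$ be a closed cooriented contact manifold of any dimension.
To auxiliary data $\mathcal D$, which include an arbitrary nondegenerate
contact form and an arbitrary cylindrical almost complex structure, we
associate a differential graded algebra (dga) $\mathfrak A(\mathcal D)$ with
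homology $HC(\mathcal D)$. We prove the two main theorems of \cite{BH2} for
this construction.

\begin{thm}\label{thm: invariance}
For any two choices $\mathcal D_1,\mathcal D_2$ of auxiliary data for
$(M,\xi)$, the algebras $HC(\mathcal D_1)$ and $HC(\mathcal D_2)$ are
canonically isomorphic.
\end{thm}

We may therefore write $HC(\xi)$.

\begin{thm}\label{thm: cobordisms}
A compact Liouville cobordism $W$ with positive boundary $(M_+,\xi_+)$ and
negative boundary $(M_-,\xi_-)$ induces a unital algebra map
$HC(\xi_+)\to HC(\xi_-)$. It depends only on the homotopy class of $W$, is
compatible with composition, and is the identity for the trivial cobordism.
\end{thm}

The next statement ties the construction to the description in \cite{EGH}.

\begin{thm}\label{thm: normalization}
The data can be chosen so that $\mathfrak A(\mathcal D)$ is the free graded
commutative algebra on the good Reeb orbits. If all nontrivial holomorphic
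curves of index $\leq1$ with positive end of action $\leq L$ are regular, we
can also arrange that $\mathfrak A(\mathcal D)$ contains the dga of \cite{EGH}
generated by the orbits of action $\leq L$.
\end{thm}

The coefficient ring is $\Q[\Pi]$, where $\Pi$ is an abelian group and a class
in $H^2(M;\Pi)$ has been fixed; in Theorem~\ref{thm: cobordisms} the class is
defined on $W$. This covers $\Q$, and the rings $\Q[H_2(M;\Z)]$ and
$\Q[H_2(W;\Z)]$ used in \cite{BH2}; see Section~\ref{sub: dga}.

The proof rests on three observations.
\begin{enumerate}
\item The domain of a curve is a punctured plane, and its pieces are found by
zooming in with affine maps. We perturb by a rule that only sees such pieces.
A curve close to breaking has the same pieces as the building it approaches,
so the perturbations are coherent by definition.
\item The affine group acts simply transitively on pairs of distinct points.
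This bounds the number of perturbed pieces by the square of the energy, which
gives compactness.
\item To pass from one perturbation to another, we let each piece switch
independently with probability $p$ and differentiate in $p$. The derivative
singles out one piece. Hence the chain homotopy counts connected curves, and
the usual trouble with repeated curves of index $-1$ disappears.
\end{enumerate}
No moduli space of dimension greater than one has to be regular. The results
we quote are Facts~\ref{fact: asymptotics}, \ref{fact: index} and
\ref{fact: orientations}, together with standard elliptic theory. Compactness
and gluing for the perturbed equation are proved here.

\begin{rmk}
We borrow a number of ideas. Multivalued perturbations and weighted branched
$1$-manifolds come from Fukaya-Ono \cite{FO} and Cieliebak-Mundet-Salamon
\cite{CMS}. Fabert \cite{Fa} uses domain-dependent perturbations for stable
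domains, and Ekholm-Shende \cite{ES} build explicit perturbations near a given
curve. The translation-invariant perturbations of Kronheimer-Mrowka \cite{KM}
are a model for rules that respect breaking automatically. The bubbling
analysis follows \cite{Ho,HWZ2,BEHWZ}, and the gluing is the usual Newton
iteration \cite{MS}. Trees in place of levels, and the triangularity of the
trivial cobordism map, are from \cite{Pa}; the limit over action thresholds is
from \cite{BH2}. Observation (3) is the Margulis-Russo formula of percolation
theory \cite{Ru}. It produces dga homotopies at each action threshold; a
different project on dga homotopies is announced in \cite{ALZ}.
\end{rmk}

\begin{warning}
Our auxiliary data differ from those of \cite{BH2} and \cite{Pa}, and we do
not construct an isomorphism with their algebras. We also say nothing about
higher genus or several positive ends.
\end{warning}

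\vskip.1in\noindent
{\em Outline of the paper.} Section~\ref{sec: curves} fixes notation and
states the quoted results. Patterns are introduced in
Section~\ref{sec: patterns}. Compactness, gluing and transversality occupy
Sections~\ref{sec: compactness}, \ref{sec: gluing} and
\ref{sec: transversality}. The theorems above are proved in
Section~\ref{sec: contact homology}.

\section{Almost complex structures and curves}\label{sec: curves}

\subsection{Targets}

All contact forms are nondegenerate, and each simple Reeb orbit has a base
point. An almost complex structure $J$ on $\R\times M$ is {\em cylindrical} if
it is $\R$-invariant, sends $\bdry_s$ to the Reeb field $R_\alpha$, and
restricts to a $d\alpha$-compatible structure on $\xi$.

\begin{defn}[Targets]
A {\em target} is a triple $(X,\lambda,J)$ of one of two kinds. We write
$\omega=d\lambda$.
\begin{itemize}
\item[(Symp)] $X=\R\times M$, $J$ is cylindrical, and $\lambda$ is a positive
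constant multiple of $\alpha$.
\item[(Cob)] There are a proper function $s:X\to\R$ and at least two disjoint
closed intervals, finite in number, the first and last being unbounded. Over
each interval $X$ is a piece of a symplectization, $J$ is cylindrical, and
$\lambda=f(s)\alpha$ with $f>0$ and $f'\geq0$. On the closure of the rest,
$\omega$ is symplectic and $J$ is compatible with it. Near $s=\pm\infty$ we
have $\lambda=c_\pm\alpha_\pm$ for constants $c_\pm$; this is the {\em flat
part}.
\end{itemize}
\end{defn}

A Liouville cobordism gives a (Cob) target with two intervals, by completing
it and flattening the factor $e^s$. Suppose the negative end of $X$ is the
positive end of $X'$. We rescale $\lambda'$ so that $c'_+=c_-$, truncate these
ends, and identify $(s,x)\in X$ with $(s+R,x)\in X'$. The result is a target
$X\#_RX'$.

The action of an orbit is $\A(\gamma)=\int_\gamma\lambda$, and that of a
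collection of orbits is the sum. The {\em Hofer energy} of a map $u$ is the
supremum of $\int u^*d(\varphi(s)\lambda)$ over nondecreasing
$\varphi:\R\to[1,2]$ with $\varphi'$ supported in the intervals (anywhere, in
the (Symp) case). These exact forms are nonnegative on complex lines, and on a
given compact set one of them is positive. Hence holomorphic spheres are
constant.

\subsection{Necks}

If $\gamma$ has period $\tau$, put
$\tilde\gamma(\sigma+i\theta)=(\tau\sigma,\gamma(\tau\theta))$ on $\C/i\Z$.
The maps $\tilde\gamma(\,\cdot+\beta)$, $\beta\in\C$, are the {\em trivial
cylinders}. The linearized Cauchy-Riemann operator at $\tilde\gamma$ is
$\bdry_\sigma-\mathbf A_\gamma$, where $\mathbf A_\gamma$ is self-adjoint with
kernel $\C=\langle\bdry_s,R_\alpha\rangle$. A map $I\times S^1\to\R\times M$ is
{\em $\varepsilon$-trivial} if on each segment of length $2$ it is
$\varepsilon$-close in $C^1$ to some trivial cylinder over $\gamma$.

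\begin{fact}[\cite{Ho,HWZ1}, {\cite[Sections 5--6]{BEHWZ}}]
\label{fact: asymptotics}
A holomorphic map of finite Hofer energy from a punctured disk to a target
either extends smoothly, or is asymptotic to an orbit at one of the ends, in
the sense that for every $\varepsilon$ it is $\varepsilon$-trivial near the
puncture.
\end{fact}

Thus the $\omega$-area of a nonconstant finite energy plane is the action of
an orbit. A holomorphic cylinder with one positive end, one negative end and
zero $\omega$-area cannot cross the symplectic part of a cobordism. It
therefore lies in a symplectization, is tangent to
$\langle\bdry_s,R_\alpha\rangle$, and is trivial.

\begin{lemma}[Neck lemma]\label{lemma: neck}
There are $\varepsilon_0,\delta_0>0$, depending on $\gamma$, such that a
holomorphic $\varepsilon$-trivial map on $I\times S^1$ with
$\varepsilon\leq\varepsilon_0$ has the form
$\exp_{\tilde\gamma(\cdot+\beta)}\psi$, where
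$|\nabla^k\psi|\leq C_k\,\varepsilon\,e^{-\delta_0\op{dist}(\sigma,\bdry I)}$
at distance $\geq 1$ from $\bdry I$.
\end{lemma}

\begin{proof}
Let $x_j$ be the $C^1$-distance on $[j-1,j+1]\times S^1$ to the nearest trivial
cylinder, and let $\beta_j$ be its constant, chosen so that
$|\beta_j-\beta_{j+1}|\leq C(x_j+x_{j+1})$. We claim that there are $l$ and
$\varepsilon_0$ such that $x_j\leq\frac12\max_{|j'-j|\leq l}x_{j'}$ whenever
the right side is defined. If not, take counterexamples with $l\to\infty$,
$\varepsilon=l^{-2}$ and $j=0$, and write them as
$\exp_{\tilde\gamma(\cdot+\beta_0)}\psi$. Then $|\psi|\leq C(1+|\sigma|)x_0$
for $|\sigma|\leq l$. By elliptic estimates a subsequence of $\psi/x_0$
converges smoothly on compact sets to a solution of
$\bdry_\sigma\psi=\mathbf A_\gamma\psi$ of at most linear growth. Expanding in
eigenfunctions, we see that the limit is a constant in $\C$. Changing $\beta_0$
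by $x_0$ times this constant gives $x_0=o(x_0)$, which is absurd.

By iteration $x_j$ decays exponentially away from $\bdry I$, and so do the
differences $\beta_j-\beta_{j+1}$. Take for $\beta$ the middle value, or the
limit if $I$ is infinite, and apply elliptic estimates again.
\end{proof}

Only finitely many orbits matter at any one time. We fix $\delta>0$ smaller
than their constants $\delta_0$ and than the absolute values of the nonzero
eigenvalues of their operators. We write $H^k_\delta$ for the $L^2$-Sobolev
space with weight $e^{\delta|\sigma|}$ on the ends.

\subsection{Curves and buildings}

Let $\Aff$ be the group of maps $g(z)=a_gz+b_g$, $a_g\in\C^*$, with a left
Haar measure $dg$. For $x\neq y$ let $g_{xy}$ be the element sending $0,1$ to
$x,y$.

A {\em curve} is an $H^3_{\op{loc}}$ map $u:\C-Z\to X$, with $Z$ finite, that
has the form $\exp_{\tilde\gamma(\cdot+\beta)}\psi$, $\psi\in H^3_\delta$, near
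each puncture. Here the coordinate is $z=e^{2\pi\zeta}$ near $\infty$ and
$z=z_0+e^{2\pi\zeta}$ near $z_0\in Z$. Thus $\infty$ is a positive end, at an
orbit $\gamma$, and the points of $Z$ are negative ends, at a collection
$\Gamma=(\gamma_z)$. The {\em type} of $u$ is $(\gamma,\Gamma)$.

A {\em marker} at a puncture is a direction along which $u$ tends to the base
point. {\em Our curves carry a marker at $\infty$, and their negative ends are
neither marked nor ordered.} They are identified under $\Aff$, and also under
translation in the (Symp) case. A trivial cylinder in a (Symp) target is not
regarded as a curve.

To a curve we attach a measure on $\C$ and two numbers:
\[
\mu_u=|u^*\omega|+\sum_{z\in Z}\A(\gamma_z)\delta_z,\qquad
|\mu_u|=\mu_u(\C),\qquad E^-(u)=\int(u^*\omega)^-,
\]
where the minus sign denotes the negative part. For a measure $\mu$ put
$q(\mu)=(\mu\otimes\mu)\{(x,y)\mid x\neq y\}$. By Stokes' theorem, for every
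disk $D$ whose boundary misses $Z$,
\begin{equation}\label{eqn: stokes}
|\mu_u|=\A(\gamma)+2E^-(u),\qquad \mu_u(D)\geq\int_{\bdry D}u^*\lambda .
\end{equation}

A {\em building} is a finite rooted tree of curves $v_j$, each lying in one of
the cobordisms under consideration or in the symplectization of one of their
ends. Every vertex but the root is attached to its own negative puncture of
its parent. The two ends must have the same contact manifold and the same
orbit, and we are given a {\em matching}, i.e., an identification of the two
cyclically ordered sets of markers. The root carries a marker and starts at
the top contact manifold, and the unattached punctures are at the bottom one.
If we fix a marker at a negative puncture of the parent, a matching there is
the same thing as a marker for the child. The building is {\em unbroken} if it
is a single curve in the original target.

\begin{defn}[Convergence]
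Curves $u_n$ {\em converge} to a building if there are $g_n^j\in\Aff$ such
that:
\begin{itemize}
\item[(C1)] $u_n\circ g^j_n\to v_j$ in $H^3_{\op{loc}}$, after translation
when $v_j$ lies in a symplectization, and the marker converges to that of the
root;
\item[(C2)] if $v_j$ is attached to $v_l$ at $z$, then $(g^l_n)^{-1}g^j_n$
tends to the constant map $z$, and its angle of rotation tends to the
matching;
\item[(C3)] for each $\varepsilon$ there are compact {\em cores} $K_j$ such
that, for large $n$, the complement of $\bigcup g^j_n(K_j)$ consists of an
annulus for each edge and a punctured disk for each end of $u_n$. On these,
$u_n$ is $\varepsilon$-trivial and $\int|u_n^*\omega|<\varepsilon$.
\end{itemize}
\end{defn}

\subsection{Index and orientations}

Let $D_u:H^3_\delta\to H^2_\delta$ be the linearized Cauchy-Riemann operator
of $u$ on its fixed domain. Put
\[
\op{ind}u=(\tfrac12\dim X-3)(1-\#Z)+\op{CZ}(\gamma)-\sum\op{CZ}(\gamma_z)
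+2c_1(u),
\]
where $c_1$ is the relative Chern number. This is additive over the vertices
of a building.

\begin{fact}[see \cite{We}]\label{fact: index}
$D_u$ is Fredholm of index $\op{ind}u-4\#Z+2$.
\end{fact}

\begin{fact}[\cite{BM}; this formulation is from \cite{Pa}]
\label{fact: orientations}
There are orientation lines $\mathfrak o_\gamma$, of parity
$\op{CZ}(\gamma)+\frac12\dim X-3$, with the following property. If all ends of
$u$ are marked, an orientation $o$ of $\det D_u$ determines an isomorphism
$[o]:\mathfrak o_\gamma\to\bigotimes_z\mathfrak o_{\gamma_z}$, which is
continuous in $u$ and odd in $o$. Linear gluing of operators corresponds to
composition of these maps, with Koszul signs. Moving one marker by one step
changes $[o]$ by $-1$ if its orbit is bad, and does not change it otherwise.
\end{fact}

For surjective operators, the linear gluing isomorphism of determinant lines
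is the one induced by pregluing elements of the kernels.

\section{Patterns}\label{sec: patterns}

\subsection{Patterns and their occurrences}

We embed $X$ in a Euclidean space, with $s$ as a coordinate and as a product
on the flat part.

\begin{defn}[Pattern]
A {\em pattern} $P$ in $X$ consists of:
\begin{itemize}
\item a compact domain $K\subset\C$ with smooth boundary, and a finite group
$G\subset\Aff$ preserving it;
\item a $G$-invariant open set $\OO\subset H^3(K,X)$, and a $G$-invariant
smooth function $\chi:H^3(K,X)\to[0,1]$ with bounded derivatives and support
in $\OO$;
\item a relatively compact open neighborhood $N=N^{-1}$ of $1\in\Aff$,
normalized by $G$, with $N\cap G=\{1\}$;
\item a smooth field $\eta(z,x)\in T_xX$, which vanishes for $z$ outside a
compact set $K_\eta$ with $\overline NK_\eta\subset\op{int}K$.
\end{itemize}
We require:
\begin{itemize}
\item[(P1)] the derivatives $dw$, $w\in\OO$, are bounded in $H^2$, and hence
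in $C^0$;
\item[(P2)] there are disjoint closed disks $D_1,D_2$ with boundaries in $K$
such that $\kappa=\inf\{\int_{\bdry D_i}w^*\lambda\mid w\in\OO,\ i=1,2\}$ is
positive;
\item[(P3)] if $h\in N^2$, and a map $w$ on $K\cup hK$ has both $w|_K$ and
$w\circ h|_K$ in $\OO$, then $h\in N$.
\end{itemize}
\end{defn}

In the (Symp) case $\OO$, $\chi$ and $\eta$ must be translation-invariant. In
the (Cob) case there are two kinds of pattern. A pattern is {\em interior} if
the maps in $\OO$ lie in a fixed compact set. An {\em end pattern} is obtained
from a pattern in $\R\times M_\pm$ as follows. We keep those $w\in\OO$ whose
mean height is beyond some level, so far out that $w$ lies in the flat part.
We then multiply $\chi$ by a cutoff function of the mean height, supported
beyond that level and equal to $1$ near $\pm\infty$.

An {\em occurrence} of $P$ in a curve $u$ is an element $g\in\Aff$ such that
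$gK$ misses $Z$ and $u\circ g|_K\in\OO$. By (P3), the condition
$g^{-1}g'\in N$ is an equivalence relation on occurrences. Its classes are
called {\em sheets}. The group $G$ acts freely on the set of sheets from the
right, and its orbits are called {\em clusters}. A sheet or cluster is {\em
live} if $\chi(u\circ g)\neq0$ for some $g$ in it, and {\em dead} otherwise.
The {\em term} of a sheet $\Sigma$ is
\begin{equation}\label{eqn: term}
\nu_\Sigma(u)(z)=\int_\Sigma\chi(u\circ g)\,(g_*\eta)(z,u(z))\,dg,\qquad
(g_*\eta)(z,x)=\bar a_g^{\,-1}\eta(g^{-1}z,x).
\end{equation}
Complex scalars act through $J$, so that $g_*\eta$ transforms as a
$(0,1)$-form. Since $dg$ is left-invariant, \eqref{eqn: term} commutes with
reparametrization of $u$. For any $g\in\Sigma$, the term is supported in
$g\overline NK_\eta$.

\subsection{The perturbed equation}

A {\em perturbation} $\nu$ is a finite list of patterns. Each is declared to
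be {\em fixed}, {\em rising} or {\em falling}. Only interior patterns may rise
or fall, and this is used only in Proposition~\ref{prop: homotopy}. On a first
reading one may take all patterns to be fixed and ignore pivots.

A {\em decoration} $\mathfrak d$ of $u$ is a choice of one sheet in each
cluster, and of a {\em state} $t\in\{0,1\}$ for each rising or falling cluster.
Its {\em weight} $\op{wt}(\mathfrak d)\in\Q[p]$ is the probability of
$\mathfrak d$ when all choices are independent, sheets are chosen uniformly,
and state $1$ has probability $p$. Let $\nu_{\mathfrak d}(u)$ be the sum of the
terms of the chosen sheets, multiplied by $1$, $t$ or $1-t$ for fixed, rising
or falling clusters. Our equation is
\begin{equation}\label{eqn: CR}
\bdry_xu+J\bdry_yu=\nu_{\mathfrak d}(u).
\end{equation}
For a given $u$ the right side is a smooth function of $(z,u(z))$ with compact
support in $\C-Z$. So $u$ is smooth, and holomorphic near its ends.

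In a decoration {\em with pivot}, one live rising or falling cluster is
singled out. Its state may be any $t\in[0,1]$, is regarded as an additional
unknown, and contributes no factor to the weight.

The set $C_P=\{h\mid 0\in hD_1,\ 1\in hD_2\}$ is compact. Let $k_P$ be the
largest size of a subset of $C_P$ in which $h^{-1}h'\notin N$ whenever
$h\neq h'$. Put
\[
B_P=\sup_{w\in\OO}\int_K\max_{|a|=|a'|=1}|\omega(dw(a),a'\eta(z,w))|\,dx\,dy,
\qquad \|P\|=\frac{k_P\op{vol}(N)B_P}{\kappa^2},
\]
and let the {\em size} $\|\nu\|$ be the sum of the $\|P\|$. It is continuous in
$(\lambda,J,\eta)$, and is divided by $c$ when $\lambda$ is multiplied by $c$.

\begin{defn}[Setups]\label{defn: setups}
A {\em (Symp) setup} is a target with $\lambda=\alpha$, a number
$\Lambda=L>0$, and a perturbation with
\[
\|\nu\|<\min\bigl(10^{-3}/L,\ \op{gap}_L/(8L^2)\bigr).
\]
Here $\op{gap}_L$ is the least positive difference between the actions of two
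collections of orbits of action $\leq2L$.

A {\em (Cob) setup} is a target with (Symp) setups $(L_\pm,\nu_\pm)$ at its
ends, such that $c_-L_-\geq2\Lambda$, where $\Lambda=c_+L_+$. Its perturbation
consists of the end patterns obtained from $\nu_\pm$, and of interior patterns
of total size $<1/(200\Lambda)$.

A {\em solution} is a decorated curve which satisfies \eqref{eqn: CR},
$\A(\gamma)\leq\Lambda$, and $|\mu_u|<2\A(\gamma)$.
\end{defn}

In either case $\|\nu\|\Lambda<1/50$. This remains true if two lists of
interior patterns are used at once, and we allow that. The {\em dimension} of
a solution is $\op{ind}u$, minus $1$ in the (Symp) case, plus $1$ if there is a
pivot. A solution of dimension $0$ is {\em rigid}.

\begin{lemma}[Mass lemma]\label{lemma: mass}
Let $u$ be a curve.
\begin{enumerate}
\item For a Borel set $U\subset\C$, at most $k_P\kappa^{-2}q(\mu_u|_U)$ sheets
of $P$ contain an occurrence $g$ with $gD_1\cup gD_2\subset U$. In particular
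$u$ has finitely many sheets.
\item If \eqref{eqn: CR} holds, then $(u^*\omega)^-$ is bounded by a sum of
densities, one for each chosen sheet. Each is supported where its term is, and
has integral $\leq\op{vol}(N)B_P$. Hence $E^-(u)\leq\|\nu\|\,q(\mu_u)$.
\item If moreover $|\mu_u|\leq2\Lambda$, then $E^-(u)\leq|\mu_u|/25$ and
$|\mu_u|<1.1\,\A(\gamma)$. If also $\#Z\leq1$, then $\int u^*\omega>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take one such $g$ from each sheet. By (P2) and \eqref{eqn: stokes}, the set
$gD_1\times gD_2$ has $\mu_u\otimes\mu_u$-measure at least $\kappa^2$, and it
misses the diagonal. It contains $(x,y)$ exactly when $g\in g_{xy}C_P$. So each
pair lies in at most $k_P$ of these sets, and we integrate.

(2) Equation~\eqref{eqn: CR} gives
\[
\omega(\bdry_xu,\bdry_yu)=\omega(\bdry_xu,J\bdry_xu)
-\omega(\bdry_xu,J\nu_{\mathfrak d})
\geq-\sum_\Sigma|\omega(\bdry_xu,J\nu_\Sigma)|.
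\]
Insert \eqref{eqn: term}, change variables by $g$, and use
$\op{vol}(\Sigma)\leq\op{vol}(N)$.

(3) The first two claims follow from (2), $q(\mu_u)\leq|\mu_u|^2$ and
\eqref{eqn: stokes}. If $Z$ is empty, then $\int u^*\omega=\A(\gamma)$. Suppose
$\#Z=1$ and $\int u^*\omega\leq0$. Then $\int|u^*\omega|\leq2E^-$, so
$q(\mu_u)\leq4|\mu_u|E^-$, and (2) forces $E^-=0$. Hence $q(\mu_u)=0$ and there
are no sheets. Thus $u$ is a trivial cylinder in a symplectization, which we
have excluded.
\end{proof}

Write $\Gamma\prec\Gamma'$ if $\A(\Gamma)<\A(\Gamma')$, or if the actions are
equal and $\Gamma$ has more entries. Adding the same orbits to both sides
preserves this relation. If $\Gamma\prec(\gamma)$, then each orbit of $\Gamma$
has smaller action than $\gamma$.

\begin{lemma}\label{lemma: action}
A solution in a (Symp) setup has $\Gamma\prec(\gamma)$.
\end{lemma}

\begin{proof}
We have $\A(\Gamma)-\A(\gamma)\leq E^-\leq4L^2\|\nu\|<\op{gap}_L$, so
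$\A(\Gamma)\leq\A(\gamma)$. By Lemma~\ref{lemma: mass}(3), equality requires
$\#Z\geq2$.
\end{proof}

\begin{lemma}\label{lemma: disks}
Let $v$ be a solution. There are disjoint closed disks $D_1,D_2$ with
$\int_{\bdry D_i}v^*\lambda>0$. For each $\kappa>0$ the set of $g$ with
$\mu_v(gD_1)\geq\kappa$ and $\mu_v(gD_2)\geq\kappa$ is relatively compact. The
elements of $\Aff$ that preserve the map $v$, up to translation in the (Symp)
case, form a finite group $G_v$, and only the identity preserves the marker.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma: mass}(3), either $\#Z\geq2$ or $v^*\omega$ is positive
somewhere. Take small disks about two punctures or in the positive region.
Along a subsequence of a divergent sequence $g_n$, either one disk leaves every
compact set, or both shrink to a point which one of them does not contain. The
mass of that disk tends to $0$. So $G_v$ is compact. It therefore consists of
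rotations about a point, which preserve heights and permute the markers
freely.
\end{proof}

\subsection{Locality}

A sequence of setups {\em converges} if the manifold, its intervals and ends,
and the patterns are fixed, except that $\lambda$, $J$, the height cutoffs and
the fields $\eta$ vary and converge smoothly. We also consider {\em stretching}
sequences $X\#_{R_n}X'$, $R_n\to\infty$, where $X$ and $X'$ are setups sharing
the middle (Symp) setup. Here we use the patterns of both. Each middle pattern
is used once, with the product of its two height cutoffs, and is then an
interior pattern. We assume that the size bound of
Definition~\ref{defn: setups} holds.

The next lemma takes the place of the usual compatibility conditions. It
concerns arbitrary curves, which need not be solutions.

\begin{lemma}[Locality lemma]\label{lemma: locality}
Let $u_n$ converge to a building. For large $n$, the map $g\mapsto g^j_ng$
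induces a $G$-equivariant injection from the sheets of the vertices to the
sheets of $u_n$. Any sequence of occurrences $g_n$ with
$u_n\circ g_n\in\op{supp}\chi$ has a subsequence of the form $g^j_nh_n$, where
$h_n$ converges to an occurrence in $v_j$. In particular, the remaining sheets
of $u_n$ are dead.
\end{lemma}

\begin{proof}
We apply the map to one representative of each sheet. The first claim then
holds because $\OO$ is open and $(g_n^j)^{-1}g_n^l$ diverges for $j\neq l$.

For the second, fix $\varepsilon$ and cores as in (C3). Discard the pairs
$(x,y)$ in which one point lies on an annulus or punctured disk, and those in
which both points are very close together in one core. This removes
$\mu_{u_n}\otimes\mu_{u_n}$-measure $O(\varepsilon)$. For each remaining pair
with $x\neq y$, let $v_j$ be the lowest vertex which has both points on it or
below it. In the coordinate of $v_j$ the two points are bounded and separated,
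so $(g^j_n)^{-1}g_{xy}$ lies in a fixed compact set. Now $g_nD_1\times g_nD_2$
has measure $\geq\kappa^2$, so for small $\varepsilon$ it contains such a pair.
Since $g_n\in g_{xy}C_P$, a subsequence of $h_n=(g^j_n)^{-1}g_n$ converges to
some $h$.

By (P1), $dv_j$ is bounded on the interior of $hK$. It is unbounded along every
approach to a puncture, so $hK$ contains none. Hence $u_n\circ g_n\to v_j\circ h$
in $H^3(K)$, and the limit lies in $\op{supp}\chi\subset\OO$.
\end{proof}

Consequently a decoration of $u_n$ restricts to a decoration $\mathfrak d$ of
the building. The decorations that restrict to $\mathfrak d$ have total weight
$\op{wt}(\mathfrak d)$, which is the product of the weights at the vertices.
They all give the same right side in \eqref{eqn: CR}. It is a sum over the
vertices, and the $j$th summand depends only on the restriction of
$u_n\circ g^j_n$ to a fixed large core. That summand is obtained by integrating
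\eqref{eqn: term} over the fixed sets $gN$, where $g$ runs through
representatives of the chosen sheets of $v_j$. It is a smooth function of the
map, with values in $H^3$, since for each $g$ the map $w\mapsto w\circ g$ is
linear. We call this right side the {\em branch} $\mathfrak d$. All of this
applies in particular near a single curve.

A pivot of $u_n$ comes from a cluster of a vertex, which may be dead. On a dead
cluster $\chi$ vanishes, and so does $d\chi$, because $\chi\geq0$. The equation
and its linearization are then independent of $t$, and we regard the vertex as
having no pivot.

\section{Compactness}\label{sec: compactness}

\begin{thm}[Compactness]\label{thm: compactness}
Consider a convergent or stretching sequence of setups. Any sequence of
solutions $u_n$ with the same positive orbit has a subsequence which converges
to a building of solutions of the limiting setups.
\end{thm}

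\begin{proof}
We pass to subsequences freely. The masses are at most $2\Lambda$. So we may
assume that $\Gamma$ is constant, and by Lemma~\ref{lemma: mass}(1) that the
number of chosen live sheets is constant. Below, ``sheet'' means one of these;
we represent it by an occurrence $g_n^\Sigma$. Choose $\hbar>0$ smaller than
every $\kappa$, every action, and every positive difference of two actions
$\leq2\Lambda$ in the limiting targets.

\step{Step 1.} (Hofer energy) For each pattern choose $\vartheta:\C\to[0,1]$
equal to $0$ on $\overline NK_\eta$ and to $1$ outside a compact subset of
$\op{int}K$. Put $\vartheta_n=\prod_\Sigma\vartheta\circ(g^\Sigma_n)^{-1}$.
Then $u_n$ is holomorphic where $\vartheta_n\neq0$. By Stokes' theorem and
(P1), for every admissible $\varphi$,
\begin{equation}\label{eqn: hofer}
\int\vartheta_n\,u_n^*d(\varphi\lambda)\leq
2\A(\gamma)+2\int|d\vartheta_n\wedge u_n^*\lambda|\leq C.
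\end{equation}

\step{Step 2.} (Limits at one scale) A {\em scale} is a sequence $g_n\in\Aff$.
Two scales are {\em equivalent} if $g_n^{-1}g_n'$ is bounded. Fix a scale, put
$w_n=u_n\circ g_n$, and let $\mu$ be the vague limit of $\mu_{w_n}$ on $\C$.
The scale is {\em stable} if $q(\mu)>0$. The scale of a sheet is stable by
(P2).

A sheet is {\em comparable} if $g_n^{-1}g_n^\Sigma$ converges in $\Aff$, {\em
shrinking} if it converges to a constant map, and {\em remote} otherwise. A
remote sheet either leaves every compact set or has dilation tending to
infinity. By (P1), its term and the restriction of $dw_n$ to its copy of $K$
tend to zero on compact sets. So it has no effect on the limits below.

Let $Z$ be the set of points near which $dw_n$ is unbounded. Suppose $z\in Z$
is not a limit of punctures or of shrinking sheets. Then the terms are bounded
near $z$, and Hofer's rescaling argument produces a nonconstant holomorphic
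plane. It has finite Hofer energy by \eqref{eqn: hofer}, because the rescaled
gradient tends to zero where $\vartheta_n\neq1$. So its area is at least
$\hbar$. Thus every $z\in Z$ has $\mu(\{z\})\geq\hbar$, and is the limit of a
puncture or of a stable scale. In particular $Z$ is finite.

Away from $Z$ no sheet shrinks, by (P2), and the terms are bounded in
$C^\infty$. After translation if necessary, $w_n$ converges smoothly there to a
map $v$ into one of the limiting targets, and $\mu$ is $|v^*\omega|$ plus atoms
at $Z$. By (P1), $Z$ misses the interior of the copy of $K$ of each comparable
sheet. So near $Z$ and near $\infty$ the map $v$ is holomorphic, with finite
Hofer energy by \eqref{eqn: hofer}.

Let $D$ be a small disk about a point of $Z$, or a very large disk. Every sheet
that contributes to the negative part of $w_n^*\omega$ on $D$ in the limit has
both of its disks in $D$. By Lemma~\ref{lemma: mass}(1) and (2), this negative
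part is at most $\|\nu\|\mu(D)^2\leq\mu(D)/25$ in the limit. Stokes' theorem
then gives
\[
\tfrac9{10}\,\mu(D)\leq\int_{\bdry D}v^*\lambda\leq\mu(D).
\]
By Fact~\ref{fact: asymptotics}, each point of $Z$ is a negative end, and if
$\mu\neq0$ then $\infty$ is a positive end. Also $|\mu_v|\leq\mu(\C)$.

If $\mu$ is a single atom, no sheet is comparable, and $v$ is a trivial
cylinder in a symplectization. If the scale is stable, then
$q(\mu)\geq\hbar^2$. Indeed, either there is a comparable sheet, or there are
two atoms, or $v$ is a holomorphic plane or cylinder of positive area, and that
area is at least $\hbar$.

\step{Step 3.} (The tree) Inequivalent scales see disjoint sets of pairs of
points, since a pair which is bounded and separated at both scales would make
them equivalent. So the numbers $q(\mu)$ for inequivalent stable scales have
sum at most $4\Lambda^2$. Hence there is a finite family of inequivalent stable
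scales $g^j_n$ which is maximal, even along subsequences.

A {\em center} is a sequence $x_n$ which is either a puncture of $u_n$ or
$g^j_n(0)$. By Step 2, every atom at every scale is the limit of a center.
Centers exist, as one sees from a scale whose unit disk has mass $\geq\hbar/2$.
Given a center, consider the scales $z\mapsto x_n+r_nz$. If $x_n=g^j_n(0)$, we
take $r_n$ much larger than the dilation of $g_n^j$. Each limit has an atom at
$0$, so it is stable or is a trivial cylinder. Up to equivalence only finitely
many of these scales are stable. They divide the radial direction into annuli
on which every limit is a trivial cylinder.

After trimming by a large constant, each such annulus is therefore
$\varepsilon$-trivial and lies in one flat cylindrical region. It meets no
sheet: one much larger than the annulus at that point is excluded by (P1), and
any other by (P2). So $u_n$ is holomorphic on it, and Lemma~\ref{lemma: neck}
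applies. The lemma shows that the annulus has small area, that its two ends
have the same orbit, and that it carries markers to markers.

Start at any center and move outward to the last stable scale. There is one,
for otherwise $u_n$ would be a cylinder in a flat region with $\int
u_n^*\omega=0$, contrary to Lemma~\ref{lemma: mass}(3). This scale is the root.
From each atom of a vertex, move inward along a center converging to it, until
reaching the next stable scale or the puncture $x_n$. The process terminates,
and its cores and annuli cover the domain. This gives (C1)--(C3).

\step{Step 4.} (The limit is a solution) By Lemma~\ref{lemma: locality} the
decorations restrict to the building, and each vertex satisfies
\eqref{eqn: CR}. Its mass is at most $2\Lambda$, so Lemma~\ref{lemma: mass}(3)
gives the required mass bound. Orbits in the top contact manifold have action
$\leq\Lambda$ by Lemma~\ref{lemma: action}. All other orbits have action
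$\leq2\Lambda$, which is within the thresholds of the lower setups.
\end{proof}

Let $n_s$ be the number of vertices of the limit that lie in symplectizations.
Additivity of the index gives, for large $n$,
\begin{equation}\label{eqn: dimension}
\dim u_n=\sum_j\dim v_j+n_s-\epsilon+\epsilon',
\end{equation}
where $\epsilon=1$ in the (Symp) case, $\epsilon'=1$ if a pivot dies in the
limit, and each is $0$ otherwise.

\section{Fredholm theory and gluing}\label{sec: gluing}

\subsection{Fredholm setup}\label{sub: fredholm}

Let $v$ be a solution with decoration $\mathfrak d$, and fix a large core. Let
$h$ be a tuple consisting of an element $h_z\in\Aff$ for each $z\in Z$ and a
linear map $h_\infty\in\C^*$, all near the identity. Choose diffeomorphisms
$\phi_h$ of $\C$, depending smoothly on $h$, with $\phi_1=\op{id}$, which equal
$h_z$ near each puncture $z$ (including $\infty$) and the identity on the core.
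To $h$ and a small $\psi\in H^3_\delta(v^*TX)$ we associate the curve
$(\exp_v\psi)\circ\phi_h^{-1}$. The parameters $h$ move the punctures and
change the asymptotic constants $\beta$.

The branch $\mathfrak d$ of \eqref{eqn: CR} becomes a smooth equation
$F(h,\psi)=0$ with values in $H^2_\delta$. Its linearization in $\psi$ is $D_v$
plus a compact operator supported in the core. If there is a pivot, $t$ is a
further variable.

By Lemma~\ref{lemma: disks}, the infinitesimal action on $v$ of $\Aff$,
together with translations in the (Symp) case, is injective. So there is a
gauge function $\ell(w)\in\op{Lie}(\Aff)=\C^2$, given by integrating $w-v$
against smooth test functions on the core, whose derivative along the
$\Aff$-orbit of $v$ is the identity. In the (Symp) case we take $\ell$ to be
translation-invariant, and let $\op{ht}(w)$ be the mean height of $w$ on the
core minus that of $v$. Put
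\[
\F=(F,\ell,\op{ht})\ \text{ for (Symp)},\qquad \F=(F,\ell)\ \text{ for (Cob)}.
\]
By Fact~\ref{fact: index}, $\F$ is Fredholm of index $\dim v$. We call $v$ {\em
regular} if $D\F$, or equivalently $DF$, is onto. The image of $DF$ does not
depend on the choice of $\phi_h$, because $v$ is smooth and two choices differ
by a reparametrization.

Solutions $u_n$ converging to $v$ eventually lie in this chart, and tend to its
origin. To see this, first adjust $g_n$ and the height so that the gauge
conditions hold. Then choose $h_n$ to match the punctures and the constants
$\beta$ of Lemma~\ref{lemma: neck}. The sections $\psi_n$ tend to $0$ on compact
sets and are bounded by $Ce^{-\delta_0|\sigma|}$, with their derivatives. Since
$\delta<\delta_0$, they tend to $0$ in $H^3_\delta$.

The spaces of parameters $h$ and gauge values $\ell$ are complex, and compact
terms can be removed by a linear homotopy. So an orientation of $\det D(F,\ell)$
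is the same as an orientation of $\det D_v$, or of $\det D_v\otimes\R\bdry_t$
if there is a pivot. A rigid regular solution thus has a {\em canonical
orientation} $o_v$ of $\det D_v$. In the (Symp) case it is given by the
generator $\bdry_s$ of the kernel. In the (Cob) case $D\F$ is invertible, and
$o_v$, or $o_v\otimes\bdry_t$ if there is a pivot, is the standard orientation
of its determinant.

\subsection{The gluing theorem}

Consider a building of rigid regular solutions, with root $v_0$ and children
$v_1,\dots,v_k$, of one of the following kinds:
\begin{itemize}
\item[(a)] $k=1$, and the target is a symplectization;
\item[(b)] $v_0$ lies in $\R\times M_+$ and has a child in $X$ at every
puncture;
\item[(c)] $v_0$ lies in $X$ and has one child, in $\R\times M_-$;
\item[(d)] $v_0$ lies in $X$ and has a child in $X'$ at every puncture, and the
target is $X\#_RX'$.
\end{itemize}
We allow $k=0$ in (b) and (d). Fix charts at the vertices. For a curve near the
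building, normalize the maps $g^j$ by $\ell_j=0$, and let $T$ be the drop in
height from root to children. In the four cases $T$ is
$\op{ht}_0-\op{ht}_1$, $\op{ht}_0$, $-\op{ht}_1$ and $R$.

\begin{thm}[Gluing]\label{thm: gluing}
For each large $T$ there is a regular solution $u_T$ of the branch given by the
building, with parameter $T$, and $u_T$ converges to the building as
$T\to\infty$. Any sequence of solutions of this branch converging to the
building eventually consists of such $u_T$. In cases (a)--(c), $T$ is a
coordinate on the space of solutions.

Under linear gluing, the product of the canonical orientations of the vertices
corresponds to $-\bdry_s\wedge\bdry_T$ in (a), to $\bdry_T$ in (b), to
$-\bdry_T$ in (c), and to the canonical orientation in (d).

Finally, if the fields $\eta$ vary in a convergent sequence, solutions
converging to the building are still eventually regular.
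\end{thm}

In the statement about orientations, the factor of a vertex with pivot is
$o_v\otimes\bdry_t$.

\begin{proof}
\step{Step 1.} (Pregluing) Let $v_j$ be attached at $z_j$, along an orbit of
period $\tau_j$. There $v_0$ and $v_j$ are asymptotic to
$\tilde\gamma(\zeta+\beta_j)$ and $\tilde\gamma(\zeta'+\beta_j')$, where the
constants are chosen according to the matching. Lower $v_j$ by $T$ relative to
$v_0$. The two cylinders then agree under
$\zeta=\zeta'+\beta'_j-\beta_j-T/\tau_j$, which is an affine identification
$z=z_j+a_jz'$. The cores are now joined by necks $[-r_j,r_j]\times S^1$, with
$r_j$ comparable to $T$. Interpolating between $v_0$ and $v_j$ on
$|\sigma|\leq1$ gives a map $v_T$.

The unknowns are all the parameters $h$ of all the vertices, the state of the
pivot if any, and a section $\psi$ of $v_T^*TX$. We use the $H^3$-norm with
weight $e^{\delta\,\op{dist}}$, where dist is the distance from the cores. The
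diffeomorphisms of the vertices fit together to a diffeomorphism $\phi_h$. It
is that of $v_0$ on the upper part, and is
\[
z'\mapsto h_{z_j}\bigl(z_j+a_j\,h_{j,\infty}^{-1}\,\phi^j_h(z')\bigr)
\]
on the $j$th lower part. This map is affine on every core and every neck. We
again consider the curves $(\exp_{v_T}\psi)\circ\phi_h^{-1}$. They converge to
the building when $T\to\infty$ and $(h,\psi)\to0$. So by
Lemma~\ref{lemma: locality}, on a ball of radius independent of $T$, the
perturbation is the sum of those of the vertices, evaluated on the cores.

Let $\F_T$ consist of the resulting equation $F_T$, the gauge functions
$\ell_j$, the heights $\op{ht}_j$ of the symplectization vertices (measured
from their positions in $v_T$), and the averages
\[
\op{av}_j(\psi)=e^{\delta r_j}\int_{\sigma=0}(ds+i\alpha)(\psi)\,d\theta\in\C .
\]
By Fact~\ref{fact: index}, the index of $D_{v_T}$ exceeds the sum of those of
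the $D_{v_j}$ by $2k$. So $\F_T$ has index $0$. By Lemma~\ref{lemma: neck},
$\|\F_T(0)\|\leq C\sum e^{-(\delta_0-\delta)r_j}\to0$. The second derivative of
$\F_T$ is bounded uniformly in $T$. Indeed, the nonlocal terms do not depend on
$T$, the other terms are pointwise expressions in $\psi$ and $\nabla\psi$, and
the weight is at least $1$.

\step{Step 2.} (Linear estimate) On $\R\times S^1$ with weight
$e^{-\delta|\sigma|}$, consider $\bdry_\sigma-\mathbf A_\gamma$ together with
the average at $\sigma=0$. This operator is invertible. On the nonzero
eigenspaces of $\mathbf A_\gamma$ this follows from the choice of $\delta$. On
the kernel the operator is $\psi\mapsto(\psi',\psi(0))$, whose inverse
$\psi(0)+\int_0^\sigma\psi'$ is bounded for this weight.

Cut $\psi$ by a partition of unity whose derivatives are $O(1/T)$ and are
supported where $r_j/3\leq|\sigma|\leq2r_j/3$. There is one piece for each
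vertex and one for each neck. On a vertex piece, $D\F_T(0)$ is the invertible
operator $D\F$ of that vertex. On a neck piece it differs by $o(1)$ from the
operator just discussed. Adding the estimates, we get
\[
\|(h,\psi)\|\leq C\|D\F_T(0)(h,\psi)\|+o(1)\|(h,\psi)\|.
\]
As the index is $0$, $D\F_T(0)$ has a uniformly bounded inverse for large $T$.

\step{Step 3.} (Existence) By the contraction principle, $\F_T$ has exactly one
zero in a ball of radius independent of $T$. The zero tends to the origin, and
$D\F_T$ is invertible there. Let $u_T$ be the corresponding curve. By
Lemma~\ref{lemma: mass}(3) the masses of the vertices add up to less than
$(1.1+1.1^2)\A(\gamma)$. So $E^-(u_T)<\A(\gamma)/10$ for large $T$, and $u_T$
satisfies the mass condition.

\step{Step 4.} (Uniqueness) Let solutions $u_n$ converge to the building.
Normalize the $g^j_n$ by $\ell_j=0$, take $g^0_n=1$, and let $T_n$ be the
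parameter. At the ends choose $h$ as in Section~\ref{sub: fredholm}.

The $j$th neck of $u_n$ is an annulus about $g^j_n(0)$. It is holomorphic by
Lemma~\ref{lemma: locality}, so Lemma~\ref{lemma: neck} gives a trivial cylinder
to which it is exponentially close. Choose $h_{z_j}$ so that it sends $z_j$ to
$g^j_n(0)$ and pulls this cylinder back to the one used in Step 1. A correction
of size $O(e^{-\delta_0r_j})$ to its derivative arranges $\op{av}_j=0$. Then
choose $h_{j,\infty}$ so that $\phi_h=g^j_n$ on the $j$th core.

Comparing Lemma~\ref{lemma: neck} with (C1) and (C2) at the two ends of the
neck shows that $h_{z_j}\to1$ and $h_{j,\infty}\to1$. Now
$u_n\circ\phi_h=\exp_{v_{T_n}}\psi_n$, where $\psi_n\to0$ at bounded distance
from the cores and is bounded by $Ce^{-\delta_0\op{dist}}$, with its
derivatives. Hence $\|\psi_n\|\to0$, and $u_n=u_{T_n}$ for large $n$.

Changing the fields $\eta$ by a small amount changes $\F_T$ by a small amount in
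$C^1$, uniformly in $T$. So in that situation the same argument shows that
$D\F_{T_n}$ is invertible at $u_n$.

\step{Step 5.} (Regularity and orientations) The pairs $(h,\psi)$ parametrize
the curves near $u_T$. The redundancy is one copy of $\Aff$ for each vertex and
one shift along each neck, and the conditions $\ell_j=\op{av}_j=0$ remove
exactly this. So $(F_T,\ell_j,\op{av}_j)=0$ describes the solutions near $u_T$,
before dividing by translation.

Since $D\F_T$ is invertible, these solutions are regular, and the heights of
the symplectization vertices are coordinates on them. Hence $T$ is a coordinate
in cases (a)--(c). The same invertibility proves the last assertion of the
theorem.

All the auxiliary spaces $h$, $\ell_j$, $\op{av}_j$ are complex. The nonlocal
terms are supported in the cores, so removing them by a linear homotopy
commutes with gluing. By Step 2, $D\F_T$ is thus identified with the linear
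gluing of the operators of the vertices. The generator $\bdry^j_s$ of the
kernel at $v_j$ is glued, up to an error $o(1)$, to the tangent vector dual to
$d\op{ht}_j$. In case (a) we have $\bdry_s=\bdry^0_s+\bdry^1_s$ and
$\bdry_T\equiv\bdry_s^0$ modulo $\bdry_s$, so
$\bdry_s\wedge\bdry_T=-\bdry^0_s\wedge\bdry_s^1$. In case (b)
$\bdry_T=\bdry_s^0$, and in case (c) $\bdry_T=-\bdry_s^1$. In case (d) there is
no kernel.
\end{proof}

\section{Transversality}\label{sec: transversality}

A setup is {\em regular} if all its solutions of dimension $\leq0$ are regular.
{\em From now on, the two ends of a (Cob) setup are assumed to be regular.}

\subsection{Stability}

There are finitely many types. Order them so that $(\gamma',\Gamma')$ comes
before $(\gamma,\Gamma)$ if $\A(\gamma')<\A(\gamma)$, or if $\gamma'=\gamma$ and
$\Gamma\prec\Gamma'$. By Lemma~\ref{lemma: action}, each vertex of a broken
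building that lies in the original target has an earlier type than the
building.

A {\em class} consists of the solutions of dimension $\leq0$ of one type,
either all with pivot or all without. We list the classes without pivot first
and those with pivot afterwards, each in order of type.

\begin{lemma}[Stability lemma]\label{lemma: stability}
Suppose all classes before a given one are regular. Then every limit of
solutions in the given class, along a convergent sequence of setups, is
unbroken, and its pivot, if any, is live.

If the given class is also regular, it is a finite set of rigid solutions. It
then remains regular in all nearby setups, with the same weighted signed count.
\end{lemma}

\begin{proof}
A regular solution has dimension $\geq0$. So if the limit were broken or its
pivot died, all its vertices would have dimension $\geq0$, and
\eqref{eqn: dimension} would give $\dim u_n\geq1$.

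The rest follows from Theorem~\ref{thm: compactness}, the implicit function
theorem in the charts of Section~\ref{sub: fredholm}, and
Lemma~\ref{lemma: locality} for the weights. Note that a rigid solution with
pivot has $0<t<1$. Otherwise it would be a solution of dimension $-1$ without
pivot.
\end{proof}

In a regular setup, \eqref{eqn: dimension} also describes the limits of
$1$-dimensional solutions. A broken limit is of kind (a), (b) or (c), with any
pivot live. If the pivot dies, the limit is an unbroken rigid regular solution.

\subsection{Construction of patterns}

\begin{lemma}[Pattern lemma]\label{lemma: pattern}
Let $v$ be a solution. There is a pattern, interior in the (Cob) case, whose
field $\eta$ may be chosen freely in a finite-dimensional space $\mathcal E$,
such that $v$ has exactly one cluster. For each sheet $\Sigma$ of this cluster,
the terms $\nu_\Sigma(v)$, $\eta\in\mathcal E$, span the cokernel of $DF$ at
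$v$.
\end{lemma}

\begin{proof}
In the (Cob) case, ignore the references to translation. Take disks as in
Lemma~\ref{lemma: disks}, with boundary actions $>2\kappa_0$. Let $C$ be the
closure of the set of $g$ for which both $gD_i$ have $\mu_v$-measure
$\geq\kappa_0$, and put $G=G_v$.

The cokernel is spanned by finitely many smooth sections along $v$ with compact
support. Extend them to translation-invariant fields $\eta(z,x)$. Let
$\mathcal E$ be the span of these fields and their images under $G$, and let
$K_\eta$ contain their supports. Choose $N$ so small that $N^3\cap G=\{1\}$,
that $\overline NK_\eta$ misses $Z$, and that for each $g_0\in G$, every
average of the operators $g_*$ over $g\in g_0N$ still maps $\mathcal E$ onto
the cokernel.

For $h$ in the compact set $(C\cup\overline N^{\,2})-GN$, the map $v\circ h$ is
not a translate of $v$. This can be detected at two points, which also serve
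for nearby $h$. Hence there are a large $G$-invariant domain $K\subset\C-Z$ and
$r_0>0$ such that, for all these $h$, the $C^0$-distance on $K\cap h^{-1}K$
from $v\circ h$ to any translate of $v$ is at least $r_0$.

Let $\OO$ be the set of maps within $H^3$-distance $r\ll r_0$ of $v|_K$, after
normalizing mean heights. Let $\chi$ be a bump function of the squared
distance, equal to $1$ at $v|_K$. Then (P1) and (P2) hold, with
$\kappa\geq\kappa_0$. In (P3) the element $h\in N^2$ must lie in $GN$, and hence
in $N$. Likewise every occurrence in $v$ lies in $C$, and hence in $GN$. So the
sheets of $v$ are those of the elements $g_0\in G$. The term of such a sheet is
a positive multiple of an average of $g_*\eta$ over $g_0N$.
\end{proof}

\begin{thm}[Transversality]\label{thm: transversality}
In any setup, we can make all solutions of dimension $\leq1$ regular by adding
finitely many fixed patterns, interior in the (Cob) case. They are added in
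finitely many stages, and at each stage the new fields can be taken arbitrarily
small.
\end{thm}

\begin{proof}
There is one stage for each class, in order, and a final stage for all
solutions of dimension $1$. By Lemma~\ref{lemma: stability}, a small enough
change preserves what the earlier stages have achieved. Let $\mathcal N$ be the
set of nonregular solutions treated at the current stage.

Add any finite list of patterns whose fields $\eta_n$ tend to $0$, and let $u_n$
be nonregular solutions of the kind being treated. We claim that a subsequence
converges to a point of $\mathcal N$. It converges to a building by
Theorem~\ref{thm: compactness}. Before the final stage, the limit is unbroken
with any pivot live, by Lemma~\ref{lemma: stability}. In the final stage, a
broken limit would make $u_n$ regular by Theorem~\ref{thm: gluing}, and so
would a dead pivot, because surjectivity is an open condition. By openness
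again, the limit is not regular. This proves the claim. Taking $\eta_n=0$ shows
that $\mathcal N$ is compact.

The pattern given by Lemma~\ref{lemma: pattern} for $v\in\mathcal N$ also spans
the cokernel at all nearby solutions, for every choice of sheet. Choose
finitely many such patterns that suffice for $\mathcal N$, and let $\mathcal E$
be the sum of their spaces of fields. Then at each point of
$\{0\}\times\mathcal N$, and for each decoration, the linearization of the
equation in the pair $(\eta,u)$ is onto.

By the claim, for $\eta\in\mathcal E$ small, all nonregular solutions lie in
finitely many charts in which the pairs $(\eta,u)$ satisfying a given branch
form a smooth finite-dimensional manifold. They are the critical points of its
projection to $\mathcal E$. By Sard's theorem there are arbitrarily small $\eta$
for which there are none.
\end{proof}

In particular, regular (Symp) setups exist for every $L$. Regular (Cob) setups
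exist for all regular ends with $c_-L_-\geq2c_+L_+$, and their interior size
can be made arbitrarily small.

\section{Contact homology}\label{sec: contact homology}

\subsection{The contact homology dga}\label{sub: dga}

Represent the given class in $H^2(M;\Pi)$ by a singular cocycle $A$. A curve
defines a $2$-chain whose boundary is the sum of its orbits, with signs, and we
write $A(u)\in\Pi$ for the value of $A$ on it. This is locally constant and
additive under gluing. Changing $A$ by a coboundary only rescales the
generators below.

For $\Pi=H_2(M;\Z)$ and a class inducing the identity on $H_2(M;\Z)$, we obtain
the coefficients of \cite{BH2}. Such a class is unique if $H_1(M;\Z)$ has no
torsion. In general it records the surfaces chosen there to span the torsion
relations, and we keep it fixed. The $\Q$-grading of \cite{BH2} is defined so as
to compute the Fredholm index. It is respected below because we only count
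curves of a prescribed index.

Let $\mathfrak A^L$ be the free graded commutative unital $\Q[\Pi]$-algebra on
the good orbits of action $\leq L$. We identify each such $\gamma$ with a
generator of $\mathfrak o_\gamma$. For an orientation $o$ of $\det D_u$ put
\[
\langle u,o\rangle=e^{A(u)}[o](\gamma),
\]
where the tensor factors are multiplied in the algebra, and put
$\langle u,o\rangle=0$ if a negative orbit is bad. By
Fact~\ref{fact: orientations} this needs no ordering or marking of the negative
ends. In a regular (Symp) setup we define a derivation of $\mathfrak A^L$ by
\begin{equation}\label{eqn: differential}
\bdry\gamma=\sum_{(u,\mathfrak d)}\op{wt}(\mathfrak d)\langle u,o_u\rangle,
\end{equation}
where the sum is over the finitely many rigid solutions with positive orbit
$\gamma$. If $\nu$ is empty, this is the formula of \cite{EGH} and \cite{BH2}.
The combinatorial factors there undo the ordering and marking of the negative
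ends.

If $\gamma$ is bad, the sum \eqref{eqn: differential} vanishes in any setup,
because moving the marker preserves weights and reverses signs.

Suppose now that all solutions of dimension $\leq1$ are regular. A direction
along an arc of $1$-dimensional solutions determines an orientation $o$ of
$\det D_u$. In the (Symp) case $o$ is $\bdry_s$ followed by the direction. In
the (Cob) case $o$, or $o\otimes\bdry_t$ if there is a pivot, is the direction
itself.

\begin{lemma}[Boundary lemma]\label{lemma: boundary}
Consider the $1$-dimensional solutions with positive orbit $\gamma$, either all
with pivot or all without. The sum of $\op{wt}(\mathfrak d)\langle u,o\rangle$
over their ends, given by Theorem~\ref{thm: gluing}, and over their boundary
points, where $t\in\{0,1\}$, is zero. Here $o$ is given by the outward
direction.
\end{lemma}

\begin{proof}
First, a pivot cannot die along a sequence of such solutions $u_n$. The limit
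$u$ would be rigid and regular, and would satisfy the equation for every $t$.
The implicit function theorem would then give $u_n=u$, although the pivot is
live in $u_n$ and dead in $u$.

Let $\mathcal M$ be the space of underlying curves, with the pivot and its
state remembered. It is locally compact, and Hausdorff since $\Aff$ acts
properly by Lemma~\ref{lemma: disks}. By Theorems~\ref{thm: compactness} and
\ref{thm: gluing}, it is the union of a compact set and finitely many glued
arcs.

Near a point $u$, $\mathcal M$ is a union of arcs, one for each decoration of
$u$ that solves the equation. The values $t=0,1$ give honest boundary points,
since the solutions without pivot are regular. Give each oriented arc the
coefficient $\op{wt}(\mathfrak d)\langle u,o\rangle$. By
Lemma~\ref{lemma: locality}, these weighted families of arcs agree on overlaps.
So $\int df$ is well-defined for any compactly supported function $f$ on
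$\mathcal M$ that is smooth on each arc.

If $f$ is supported in a chart, then $\int df$ is the weighted sum of the
boundary values of $f$. By a partition of unity made from bump functions in the
charts, this holds for every $f$. Take $f$ equal to $1$ except far out on the
ends, where it is a function of $T$ decreasing to $0$.
\end{proof}

\begin{prop}\label{prop: dga}
$\bdry^2=0$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm: transversality} and Lemma~\ref{lemma: stability}, we can
make the $1$-dimensional solutions regular without changing $\bdry$. Their ends
correspond to the buildings of kind (a). Such a building consists of a rigid
solution, one of its negative punctures, and a rigid marked solution attached
there. The weights multiply. The buildings with a bad intermediate orbit sum to
zero. By Theorem~\ref{thm: gluing}, Fact~\ref{fact: orientations} and the
Leibniz rule, the others sum to $-\bdry^2\gamma$. Now apply
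Lemma~\ref{lemma: boundary}.
\end{proof}

\subsection{dga morphisms induced by cobordisms}

In a regular (Cob) setup, the right side of \eqref{eqn: differential}, summed
over rigid solutions without pivot, defines a unital algebra map
$\Phi:\mathfrak A^{L_+}\to\mathfrak A^{L_-}$.

\begin{prop}\label{prop: chain map}
$\Phi\bdry=\bdry\Phi$.
\end{prop}

\begin{proof}
Argue as in Proposition~\ref{prop: dga}. The ends of kind (b) contribute
$\Phi\bdry\gamma$, and those of kind (c) contribute $-\bdry\Phi\gamma$.
\end{proof}

\subsection{Chain homotopy}

\begin{prop}[Chain homotopy]\label{prop: homotopy}
Two regular (Cob) setups which differ only in their interior patterns give
chain homotopic maps $\Phi^0$ and $\Phi^1$.
\end{prop}

\begin{proof}
Use both lists at once. Declare the interior patterns of the first to be
falling and those of the second to be rising. By
Theorem~\ref{thm: transversality}, add fixed patterns so that all solutions of
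dimension $\leq1$, with or without pivot, are regular. By
Lemma~\ref{lemma: stability}, we can take the new patterns so small that adding
them to either original setup does not change its map.

The rigid solutions without pivot define an algebra map
$\Phi_p:\mathfrak A^{L_+}\to\mathfrak A^{L_-}[p]$. It is a chain map by the
proof of Proposition~\ref{prop: chain map}, and it equals $\Phi^0$ at $p=0$ and
$\Phi^1$ at $p=1$. Let $\Omega_p(\gamma)$ be the sum \eqref{eqn: differential}
over the rigid solutions with pivot, and extend it by
\[
\Omega_p(xy)=\Omega_p(x)\Phi_p(y)+(-1)^{|x|}\Phi_p(x)\Omega_p(y).
\]

Apply Lemma~\ref{lemma: boundary} to the $1$-dimensional solutions with pivot.
A boundary point is a rigid solution without pivot, together with a live rising
or falling cluster. It is counted with the weight from which the factor $p$ or
$1-p$ of that cluster has been removed, and with sign $+$ if the state is $1$
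and $-$ if it is $0$. These are the terms obtained by differentiating the
weights in $\Phi_p(\gamma)$ by the product rule. The terms of the derivative
that come from dead clusters cancel in pairs, by changing the state. So the
boundary points contribute $\frac d{dp}\Phi_p(\gamma)$.

At an end of kind (b) exactly one child carries the pivot, so these ends
contribute $\Omega_p\bdry\gamma$. At an end of kind (c) the root carries it.
The outward direction is then
$-o_{v_0}\otimes\bdry_t\otimes\bdry_s=o_{v_0}\otimes\bdry_s\otimes\bdry_t$, so
these ends contribute $\bdry\Omega_p\gamma$. Hence
\begin{equation}\label{eqn: homotopy}
\tfrac d{dp}\Phi_p+\Omega_p\bdry+\bdry\Omega_p=0
\end{equation}
on generators. The left side is a derivation along $\Phi_p$, so it vanishes
identically. Integrating this polynomial identity from $0$ to $1$ gives the
chain homotopy.
\end{proof}

\begin{rmk}
Equation~\eqref{eqn: homotopy} says that $\Phi_p-dp\,\Omega_p$ is a dga map to
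$\Q[p,dp]\otimes\mathfrak A^{L_-}$. So $\Phi^0$ and $\Phi^1$ are in fact dga
homotopic.
\end{rmk}

A {\em deformation} is a piecewise smooth path of (Cob) targets with fixed
$(\alpha_\pm,J_\pm)$. We require that on each piece the intervals can be chosen
constant, and we allow diffeomorphisms which are translations on the ends.

\begin{prop}[Deformation]\label{prop: deformation}
Fix regular setups at the ends. The map $\Phi_*$ on homology does not depend on
the height cutoffs, and is constant along any deformation on which
$c_-L_-\geq2c_+L_+$.
\end{prop}

\begin{proof}
The cutoffs form a convex set, so we may vary them as part of the path. At each
parameter value, $\Phi_*$ is independent of the interior patterns by
Proposition~\ref{prop: homotopy}. By Lemma~\ref{lemma: stability}, a regular
choice at one value remains regular at nearby values and gives the same map. So
$\Phi_*$ is locally constant.
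\end{proof}

\begin{prop}[Composition]\label{prop: composition}
Let $X$ and $X'$ be regular (Cob) setups sharing the middle (Symp) setup. For
large $R$ we have $\Phi^{X\#_RX'}_*=\Phi^{X'}_*\circ\Phi^X_*$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop: homotopy} we may assume that the interior patterns of
each have size $<10^{-3}/\Lambda$, for its own $\Lambda$. Then the interior
patterns of $X\#_RX'$ have size $<3\cdot10^{-3}/\Lambda$, so it is a setup. By
Theorem~\ref{thm: compactness} and \eqref{eqn: dimension}, its solutions of
dimension $\leq0$ subconverge as $R\to\infty$ to buildings of kind (d). By
Theorem~\ref{thm: gluing} the setup is regular for large $R$, and
$\Phi^{X\#_RX'}=\Phi^{X'}\circ\Phi^X$ on the chain level.
\end{proof}

\subsection{Definition of contact homology}

Given $(M,\alpha,J)$, let $Y$ be the (Cob) target $(\R\times M,f(s)\alpha,J)$,
where $f$ increases from $1$ to $2$. The auxiliary data $\mathcal D$ consist of:
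\begin{itemize}
\item a nondegenerate contact form $\alpha$ for $\xi$ and a cylindrical $J$;
\item regular (Symp) setups $(L_i,\nu_i)$, $i\geq1$, with $L_{i+1}\geq4L_i$;
\item for each $i$, a regular setup on $Y$ from the $i$th of these to the
$(i+1)$st.
\end{itemize}
Such data exist by Theorem~\ref{thm: transversality}. We set
\[
\mathfrak A(\mathcal D)=\varinjlim\mathfrak A^{L_i},\qquad
HC(\mathcal D)=H(\mathfrak A(\mathcal D))=\varinjlim H(\mathfrak A^{L_i}),
\]
where the limits are taken along the maps $\Phi$.

\begin{proof}[Proof of Theorem~\ref{thm: normalization}]
First give $Y$ no interior patterns, and let $u$ be a solution. It is
holomorphic outside the flat part, so $(u^*d\alpha)^-\leq(u^*\omega)^-$. By
Lemma~\ref{lemma: mass}(3), the mass of $u$ computed with $\alpha$ in place of
$\lambda$ is then less than $2\int_\gamma\alpha$. The proofs of
Lemmas~\ref{lemma: mass} and \ref{lemma: action} now apply with $\alpha$ in
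place of $\lambda$, because
$\|\nu_i\|+\|\nu_{i+1}\|<\op{gap}_{L_i}/(4L_i^2)$. They show that either
$\Gamma\prec(\gamma)$ for the $\alpha$-action, or $u$ is the trivial cylinder.

The trivial cylinder has no sheets and is rigid. It is regular, since
$\bdry_\sigma-\mathbf A_\gamma$ is invertible on $\xi$ and the parameters $h$
fill the cokernel in the direction $\C$. It contributes $+\gamma$, since gluing
two copies of it gives a third.

So the only solution with $\Gamma\not\prec(\gamma)$ is a single regular one
contributing $\gamma$, and by Lemma~\ref{lemma: action} there are no broken
buildings of such types. By Theorem~\ref{thm: compactness} and the implicit
function theorem, this property survives each stage of
Theorem~\ref{thm: transversality}. Thus we can arrange that
$\Phi(\gamma)-\gamma$ is a polynomial in orbits of smaller action.

Then $\Phi$ maps $\mathfrak A^{L_i}$ isomorphically onto the subalgebra of
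$\mathfrak A^{L_{i+1}}$ generated by the orbits of action $\leq L_i$. Hence the
limit is free on the good orbits. For the last assertion take $L_1=L$ and
$\nu_1$ empty.
\end{proof}

\subsection{Invariance of contact homology}

\begin{proof}[Proof of Theorems~\ref{thm: invariance} and
\ref{thm: cobordisms}]
Let $\mathcal D_\pm$ be data for $(M_\pm,\xi_\pm)$, and let $X$ be a (Cob)
target between them. If $c_-L^-_j\geq2c_+L^+_i$, then $X$ defines a map
$X_{ij}$ on homology from the $i$th term for $\mathcal D_+$ to the $j$th term
for $\mathcal D_-$.

The composite of the transition maps from the $j$th term to the $k$th is
$Y_{jk}$. This follows by induction from
Propositions~\ref{prop: composition} and \ref{prop: deformation}. Indeed
$Y\#_RY$ deforms to $Y$ by interpolating $f$, with $c_+/c_-\leq4$ throughout,
while $L_k\geq16L_j$ for $k\geq j+2$.

Given a Liouville cobordism $W$, attach pieces of symplectizations so that its
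form restricts to multiples of $\alpha_\pm$. Then complete, flatten, and choose
$J$. We call the result a {\em model} of $W$. Compatible almost complex
structures form a contractible space, so models of homotopic cobordisms are
joined by a deformation.

A glued target $X\#_RX'$ deforms to a model of the composite cobordism, by
making $f'>0$ on the middle interval. This can be done so that $c_+/c_-$ at
most doubles and the resulting Liouville cobordism does not depend on $R$.
Hence $c_+/c_-$ is bounded independently of $R$ along all the deformations used
below, and Proposition~\ref{prop: deformation} applies once the lower threshold
is large enough.

Let $X$ and $X'$ be models of homotopic cobordisms, and let $i\leq i'$. For
large $k$,
\[
Y_{jk}\circ X_{ij}=Y_{j'k}\circ X'_{i'j'}\circ Y_{ii'},
\]
where $Y_{ii'}$ is omitted if $i=i'$. Indeed, by
Proposition~\ref{prop: composition} the two sides are induced by $X\#Y$ and
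$Y\#X'\#Y$, and these are joined by a deformation. So the maps $X_{ij}$ induce
a unital algebra map
\[
\Phi^W_*:HC(\mathcal D_+)\to HC(\mathcal D_-),
\]
which depends only on the homotopy class of $W$. It respects composition by
Proposition~\ref{prop: composition}. If $\mathcal D_+=\mathcal D_-$ and $W$ is
trivial, then $Y$ is a model, so $\Phi^W_*$ is the identity.

Finally let $\mathcal D_1,\mathcal D_2$ be two choices of data for $(M,\xi)$.
The region of the symplectization of $(M,\xi)$ between $\alpha_1$ and a small
multiple of $\alpha_2$ is a Liouville cobordism, unique up to homotopy. We give
it the cocycle pulled back from $M$. There is a similar cobordism in the other
direction, and both composites are homotopic to the trivial cobordism. The two
induced maps are therefore inverse isomorphisms. This proves
Theorem~\ref{thm: invariance}. By compatibility with composition, these
isomorphisms intertwine the maps $\Phi^W_*$, which proves
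Theorem~\ref{thm: cobordisms}.
\end{proof}

\end{document}
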